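\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{subsection}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

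\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Root numbers and arithmetic local constants]
{Root numbers and arithmetic local constants in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic local constant of two abelian varieties with the same $p$-torsion is expected to be the quotient of their root numbers; over $\ell$-adic fields with $\ell\ne p$ this is a theorem of Nekov\'a\v{r}. We prove it over local fields of odd characteristic $p$, in every dimension and for every type of reduction. The main step is a formula for the root number of an abelian variety with a polarization of degree prime to $p$ in terms of the N\'eron models of the variety and of its Frobenius twist.
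\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. A polarization will be called $p$-principal if its degree is prime to $p$.

Let $A$ and $B$ be $p$-principally polarized abelian varieties over a non-archimedean local field $K$, together with an isomorphism $A[p]\cong B[p]$ that respects the Weil pairings. The Kummer maps embed $A(K)/p$ and $B(K)/p$ into the same group $H^1(K,A[p])$. If $\cL_A$ and $\cL_B$ denote the images, the parity of
\[
\delta(A,B)=\dim_{\FF_p}\cL_A/(\cL_A\cap\cL_B)
\]
is called an arithmetic local constant. Such constants were introduced by Mazur-Rubin \cite{MR} for twists of an abelian variety. Their sum over the places of a global field measures the difference of the Selmer ranks modulo $2$, so in view of the parity conjecture one expects the relation
\begin{equation}
\label{Eq:MR}
(-1)^{\delta(A,B)}=w(A)/w(B),
\end{equation}
where $w$ is the local root number.

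Nekov\'a\v{r} studied this question for general symplectic Galois representations. He proved \eqref{Eq:MR} for finite extensions of $\QQ_\ell$ with $\ell\ne p$ in \cite{Nek1}, and for finite extensions of $\QQ_p$ under a tameness condition in \cite{Nek2}. Representations of rank two over $\QQ_p$ are treated by Burungale-Kobayashi-Nakamura-Ota \cite{BKNO}. When $K$ has characteristic $p$ these methods do not apply, since $A[p]$ is not determined by a Galois module and its cohomology is infinite. To our knowledge this case has remained open.

A related problem is to express the root number of a single abelian variety by means of an isogeny whose kernel is maximal isotropic in $A[p]$. Formulas of this kind, with conditions on the reduction in residue characteristic $p$, are due to Coates-Fukaya-Kato-Sujatha \cite{CFKS}; see also \cite{DD}. In characteristic $p$ the Frobenius is such an isogeny. Trihan-Wuthrich \cite{TW} used it to obtain a root number formula for elliptic curves when $p>3$.

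In this article we prove a formula of this type for all $p$-principally polarized abelian varieties in odd characteristic, including those with wild reduction, and we deduce \eqref{Eq:MR} from it.

\medskip

The precise results are as follows. Let $K=k((t))$, where $k$ is a field with $q=p^f$ elements. For an abelian variety $A$ over $K$ let $A^{(p)}$ be its Frobenius twist, and let $\cA$ and $\cA'$ be the N\'eron models of $A$ and $A^{(p)}$. We denote by $c(A)$ the Tamagawa number of $A$ and by $\gamma(A)$ the length of $\Lie(\cA')/\Lie(\cA)^{(p)}$.

\begin{Thm}
\label{Th:Intro-A}
(Theorem \ref{Th:root})
If $A$ has a $p$-principal polarization, then
\[
w(A)=(-1)^{\eta(A)}
\qquad\text{with}\qquad
\eta(A)=\ord_p\frac{c(A^{(p)})}{c(A)}+f\gamma(A).
\]
\end{Thm}

The N\'eron models can be eliminated from the statement. If $\alpha$ is a non-zero invariant differential form of top degree on $A$, the quotient
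\[
\int_{A^{(p)}(K)}|\alpha^{(p)}|\;\Big/\int_{A(K)}|\alpha|
\]
is a power of $p$, and the theorem says that it is a square iff $w(A)=1$. For ordinary $A$ this is equivalent to the expected formula in terms of the Verschiebung; see Corollary \ref{Co:Verschiebung}.

\begin{Thm}
\label{Th:Intro-B}
(Theorem \ref{Th:MR})
Let $A$ and $B$ be $p$-principally polarized abelian varieties over $K$. For every isomorphism of group schemes $A[p]\cong B[p]$ that respects the Weil pairings, $\delta(A,B)$ is finite and \eqref{Eq:MR} holds.
\end{Thm}

The two theorems are linked by the Frobenius kernel $\cC$ of $\cA$, which is finite flat however bad the reduction is. The number $\eta(A)$ turns out to be the codimension of the integral cohomology of $\cC$ in the Kummer image of the Frobenius isogeny. If $\cC$ is replaced by another model of its generic fibre, this codimension changes by a multiple of $p-1$, so its parity does not depend on the model.

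When $A$ acquires split semistable reduction over a Galois extension of degree prime to $p$, we prove Theorem \ref{Th:Intro-A} by computing both sides. The general case is deduced by a global argument in the manner of Dokchitser-Dokchitser \cite{DD}. Its ingredients are descent by Frobenius as in \cite{TW}, the $p$-parity theorem of Trihan-Yasuda \cite{TY}, and the fact that wild ramification can be removed by an extension of odd degree.

We do not treat $p=2$, nor the variant of \eqref{Eq:MR} for congruences modulo a prime of a larger coefficient field, which includes the dihedral twists of \cite{MR}.

\subsection*{Conventions}

From now on $K=k((t))$ with $|k|=q=p^f$, and $\cO=k[[t]]$. The absolute value and the Haar measure of $K$ satisfy $|t|=q^{-1}$ and $\mathrm{vol}(\cO)=1$. Group schemes are commutative, and their cohomology is fppf cohomology. We write $C^D$ for the Cartier dual of a finite flat group scheme $C$ and $A^\vee$ for the dual of an abelian variety $A$. The Frobenius and Verschiebung are $F:A\to A^{(p)}$ and $V:A^{(p)}\to A$. The dual of $F$ is the Verschiebung of $A^\vee$, and conversely.

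The dimension of an abelian group killed by $p$ is taken over $\FF_p$. For commensurable subgroups $U$ and $U'$ of such a group we put
\[
[U:U']=\dim U/(U\cap U')-\dim U'/(U\cap U'),
\]
thus $[U:U']+[U':U'']=[U:U'']$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Flat cohomology of local fields}

\subsection{Duality}
\label{Se:duality}

Let $C$ be a finite group scheme over $K$ killed by $p$. We will use the following standard facts; see \cite{Ces:Top} for the topology.
\begin{enumerate}
\item
The group $H^1(K,C)$ is locally compact, functorially in $C$, and the cup product
\[
H^1(K,C)\times H^1(K,C^D)\to\Br(K)[p]=\FF_p
\]
is a Pontryagin duality \cite[III.6.10]{Milne}.
\item
If $\cC$ is a finite flat model of $C$ over $\cO$, then $H^1(\cO,\cC)$ is a compact open subgroup of $H^1(K,C)$ with annihilator $H^1(\cO,\cC^D)$ \cite[III.7.2]{Milne}.
\item
Let $\varphi:A\to B$ be an isogeny of abelian varieties with kernel $C$. The Kummer image
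\[
\cL(\varphi)=B(K)/\varphi A(K)=\Ker\bigl(H^1(K,C)\to H^1(K,A)\bigr)
\]
is a compact open subgroup of $H^1(K,C)$ with annihilator $\cL(\varphi^\vee)$. This is a consequence of Tate duality \cite[III.7.8]{Milne}; cf.\ \cite[\S4]{PR}.
\end{enumerate}

In a locally compact abelian group killed by $p$, any two compact open subgroups $U$ and $U'$ are commensurable, their annihilators are compact open, and
\begin{equation}
\label{Eq:index-dual}
[U^\perp:U'^\perp]=-[U:U'].
\end{equation}
If $I$ is a closed subgroup, then $I^\perp+U^\perp$ is open and therefore closed, so
\begin{equation}
\label{Eq:perp}
(I\cap U)^\perp=I^\perp+U^\perp.
\end{equation}

\subsection{Frobenius kernels}

Let $\cG$ be a smooth group scheme over an $\FF_p$-scheme $S$. The kernel $\cC$ of the Frobenius $\cG\to\cG^{(p)}$ is finite locally free, and $\omega_\cC=\omega_\cG$ is the dual of $\Lie\cG$. By \cite[Prop.~1.1]{AM} there is an exact sequence of group schemes
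\begin{equation}
\label{Eq:AM}
0\to\cC^D\to\omega_\cC\xrightarrow{\;\psi\;}\omega_\cC^{(p)}\to 0,
\qquad
\psi(x)=x\otimes 1-h(x).
\end{equation}
Here vector bundles are viewed as group schemes, and $h:\omega_\cC\to\omega_\cC^{(p)}$ is the linear map induced by the Verschiebung. The sequence is functorial in $\cC$ and compatible with base change.

\begin{Lemma}
\label{Le:models}
Let $\cC_1$ and $\cC_2$ be the Frobenius kernels of two smooth group schemes over $\cO$, and assume that their generic fibres are identified with the same group scheme $C$. Then $[H^1(\cO,\cC_1):H^1(\cO,\cC_2)]$ is divisible by $p-1$.
\end{Lemma}

\begin{proof}
By \eqref{Eq:index-dual} we may pass to the Cartier duals. The sequence \eqref{Eq:AM} gives $H^1(K,C^D)=\omega_C^{(p)}/\psi(\omega_C)$. Let us call an $\cO$-lattice $\Lambda\subset\omega_C$ stable if $h(\Lambda)\subseteq\Lambda^{(p)}$, and in this case let $H(\Lambda)$ be the image of $\Lambda^{(p)}$ in $H^1(K,C^D)$. The lattices $\Lambda_i=\omega_{\cC_i}$ and their sum are stable, and $H(\Lambda_i)=H^1(\cO,\cC_i^D)$. So it suffices to consider an inclusion of stable lattices $\Lambda\subseteq\Lambda'$.

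We use the norms on $\omega_C$ and $\omega_C^{(p)}$ with unit balls $\Lambda$ and $\Lambda^{(p)}$. If $\|x\|>1$, then $\|x\otimes 1\|=\|x\|^p>\|h(x)\|$. Hence $\psi^{-1}(\Lambda^{(p)})=\Lambda$, and the same holds for $\Lambda'$. This gives an exact sequence
\[
0\to\Lambda'/\Lambda\xrightarrow{\;\psi\;}\Lambda'^{(p)}/\Lambda^{(p)}\to H(\Lambda')/H(\Lambda)\to 0.
\]
The dimension of the middle term is $p$ times the dimension of the first term.
\end{proof}

\subsection{Lagrangian subgroups}

Let $H$ be a locally compact abelian group killed by $p$ which is self-dual by a symmetric pairing $\langle\;,\,\rangle:H\times H\to\FF_p$. A subgroup is called Lagrangian if it is equal to its annihilator. For finite $H$ the following lemma is classical; the last step of the proof is the argument of \cite[\S2]{KMR}.

\begin{Lemma}
\label{Le:Lagrangian}
Let $\cL_1$, $\cL_2$, and $I$ be Lagrangian subgroups of $H$, where $\cL_1$ and $\cL_2$ are compact open. Then
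\[
\dim\cL_1/(\cL_1\cap\cL_2)\equiv[\cL_1\cap I:\cL_2\cap I]\pmod 2.
\]
\end{Lemma}

\begin{proof}
Let $U=\cL_1\cap\cL_2$, so $U^\perp=\cL_1+\cL_2$ by \eqref{Eq:perp}. The finite non-degenerate quadratic space $\bar H=U^\perp/U$ is the direct sum of the Lagrangians $\bar\cL_i=\cL_i/U$. Let $d$ be their dimension. By \eqref{Eq:perp} we have $(I\cap U^\perp)^\perp=I+U$, so the image $\bar I$ of $I\cap U^\perp$ in $\bar H$ is Lagrangian and has dimension $d$.

We write the elements of $\bar H$ as $x=x_1+x_2$ with $x_i\in\bar\cL_i$. On $\bar I$ the bilinear form $b(x,y)=\langle x_1,y_2\rangle=\langle x_1,y\rangle$ satisfies $b(x,y)+b(y,x)=\langle x,y\rangle=0$. Since $p$ is odd, $b$ is alternating. Its radical consists of all $x\in\bar I$ with $x_1\in\bar I$, which is $(\bar\cL_1\cap\bar I)\oplus(\bar\cL_2\cap\bar I)$. Thus
\[
d\equiv\dim(\bar\cL_1\cap\bar I)+\dim(\bar\cL_2\cap\bar I)\pmod 2.
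\]
This proves the lemma because $\bar\cL_i\cap\bar I\cong(\cL_i\cap I)/(U\cap I)$.
\end{proof}

\section{The Frobenius index}

\subsection{Definition}

Let $A$ be an abelian variety of dimension $g$ over $K$. We denote by $\cA$ its N\'eron model and by $\cA^0$ the identity component of $\cA$, thus $c(A)$ is the index of $\cA^0(\cO)$ in $A(K)$. Let $\cA'$ be the N\'eron model of $A^{(p)}$. Since $\cA^{(p)}$ is a smooth model of $A^{(p)}$, there is a canonical homomorphism $\cA^{(p)}\to\cA'$. Let $\gamma(A)$ be the length of the $\cO$-module $\Lie(\cA')/\Lie(\cA^{(p)})$.

\begin{Defn}
The Frobenius index of $A$ is the integer
\[
\eta(A)=\ord_p\bigl(c(A^{(p)})/c(A)\bigr)+f\gamma(A).
\]
\end{Defn}

\begin{Example}
\label{Ex:index}
If $A$ has good reduction, then $\eta(A)=0$. If $A$ is an elliptic curve, and $\Delta$ and $\Delta'$ are minimal discriminants of $A$ and $A^{(p)}$, then
\[
12\,\gamma(A)=p\ord_K(\Delta)-\ord_K(\Delta').
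\]
\end{Example}

\subsection{Periods and Kummer images}

For a non-zero invariant $g$-form $\alpha$ on $A$ let $\Omega(A,\alpha)=\int_{A(K)}|\alpha|$. The base change of $\alpha$ is a form $\alpha^{(p)}$ on $A^{(p)}$. We denote by $\cC_A$ the Frobenius kernel of $\cA$, which is a finite flat model of the kernel of $F=F_A$.

\begin{Prop}
\label{Pr:index}
Let $A$ be an abelian variety over $K$.
\begin{enumerate}
\item[(a)]
The group $H^1(\cO,\cC_A)$ is a subgroup of $\cL(F)$ of codimension $\eta(A)$.
\item[(b)]
We have $\Omega(A^{(p)},\alpha^{(p)})/\Omega(A,\alpha)=p^n$ with $n\equiv\eta(A)$ modulo $p-1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\alpha_0$ be a generator of $\det\omega_\cA$. Then $\cA^0(\cO)$ has volume $m=q^{-g}|\cA^0(k)|$ with respect to $|\alpha_0|$. Since $k$ is perfect, $\cA^{0,(p)}(\cO)$ has the same volume with respect to $|\alpha_0^{(p)}|$. The number $m$ is the inverse of the local $L$-factor of $A$ at $1$, so it does not change if $A$ is replaced by the isogenous variety $A^{(p)}$. Moreover $t^{\gamma(A)}\alpha_0^{(p)}$ generates $\det\omega_{\cA'}$. It follows that
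\begin{equation}
\label{Eq:volumes}
\Omega(A,\alpha_0)=c(A)\,m,
\qquad
\Omega(A^{(p)},\alpha_0^{(p)})=c(A^{(p)})\,q^{\gamma(A)}\,m,
\end{equation}
and that the groups
\[
P=A(K)/\cA^0(\cO)
\qquad\text{and}\qquad
P'=A^{(p)}(K)/\cA^{0,(p)}(\cO)
\]
have order $c(A)$ and $c(A^{(p)})q^{\gamma(A)}$.

The sequence $0\to\cC_A\to\cA^0\to\cA^{0,(p)}\to 0$ is exact, and $H^1(\cO,\cA^0)=0$ by Lang's theorem and Hensel's lemma. Hence $H^1(\cO,\cC_A)$ is the cokernel of $F:\cA^0(\cO)\to\cA^{0,(p)}(\cO)$. This group maps to $\cL(F)$, and the map is injective by \S\ref{Se:duality}~(2). Since $F$ is injective on $A(K)$, the snake lemma gives an exact sequence
\[
0\to P\xrightarrow{\;F\;}P'\to\cL(F)/H^1(\cO,\cC_A)\to 0.
\]
The last term is killed by $p$. Thus $|P'|/|P|$ is a power of $p$, necessarily $p^{\eta(A)}$. This proves (a), and by \eqref{Eq:volumes} it proves (b) for $\alpha=\alpha_0$. If $\alpha$ is multiplied by $a\in K^\times$, the quotient in (b) is multiplied by $|a|^{p-1}$.
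\end{proof}

\section{Tame root numbers}

\subsection{The root number of an abelian variety}
\label{Se:root}

Let $A$ be an abelian variety of dimension $g$ over $K$. We choose a finite Galois extension $L$ of $K$ over which $A$ has split semistable reduction, and we put $G=\Gal(L/K)$. Let $\cG$ be the identity component of the N\'eron model of $A_L$. Its special fibre $\cG_0$ is an extension of an abelian variety $B_0$ by a split torus with character group $X$. Let $Y$ be the period lattice of the Raynaud uniformization of $A_L$. The group $G$ acts on $X$ and $Y$, and the monodromy pairing gives a $G$-equivariant exact sequence
\begin{equation}
\label{Eq:monodromy}
0\to Y\xrightarrow{\;u\;}\Hom(X,\ZZ)\to A(L)/\cG(\cO_L)\to 0
\end{equation}
with finite last term. For $\ell\ne p$ the Galois module $V_\ell(A)$ has a filtration with successive quotients
\begin{equation}
\label{Eq:weights}
\Hom(X,\QQ_\ell(1)),\qquad V_\ell(B_0),\qquad Y\otimes\QQ_\ell,
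\end{equation}
where the last one is the quotient of $V_\ell(A)$ by the kernel of the monodromy operator $N$. See \cite[Exp.~IX]{SGA7} and \cite[Chap.~II, III]{FC}.

We fix an embedding $\QQ_\ell\to\CC$. For a Weil-Deligne representation we write $w=\varepsilon/|\varepsilon|$, where $\varepsilon$ is the local constant of \cite{Deligne}. This is unchanged under twists by real powers of the norm character. The root number $w(A)$ is the value of $w$ for $V_\ell(A)$; it is independent of all choices. Let $\rho_A$ be the semisimplification of $V_\ell(A)\otimes\CC$ as a representation of the Weil group $W_K$, twisted by the real power of the norm character which makes it symplectic. By definition, the monodromy operator contributes to $\varepsilon$ the factor $\det(-\Phi)$ on the inertia invariants of $V_\ell(A)/\Ker N=Y\otimes\QQ_\ell$, where $\Phi$ is a geometric Frobenius. Since $\Phi$ acts on this space by a rational matrix of finite order, we get
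\begin{equation}
\label{Eq:w}
w(A)=(-1)^{s(A)}\,w(\rho_A)
\qquad\text{with}\qquad
s(A)=\rk Y^G.
\end{equation}
For weight reasons, $s(A)$ is the multiplicity of the trivial representation in the semisimplification of $V_\ell(A)$.

\subsection{Tame symplectic representations}

For $x\in\ZZ_{(p)}/\ZZ$ let $\{x\}$ be its representative in $[0,1)$. If $r$ is a power of $p$ we put
\[
e_r(x)=(-1)^{\lfloor r\{x\}\rfloor}.
\]
Since $r$ is odd, we have
\begin{equation}
\label{Eq:e}
e_r(-x)=e_r(x),\qquad e_{rr'}(x)=e_r(x)\,e_{r'}(rx).
\end{equation}
Indeed, $\lfloor r\{x\}\rfloor+\lfloor r\{-x\}\rfloor=r-1$ for $x\ne 0$, and $\lfloor rr'\{x\}\rfloor=r'\lfloor r\{x\}\rfloor+\lfloor r'\{rx\}\rfloor$.

Let $x\mapsto\chi_x$ be any isomorphism from $\ZZ_{(p)}/\ZZ$ to the group of continuous complex characters of the tame inertia group of $K$. Tame root numbers are well known, see for example \cite{Sabitova, Bisatt}. We need them in the following form.

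\begin{Lemma}
\label{Le:tame-w}
Let $\rho$ be a semisimple, tamely ramified, symplectic representation of\/ $W_K$ whose restriction to the inertia group is $\bigoplus_{i=1}^g(\chi_{x_i}\oplus\chi_{-x_i})$. Then $w(\rho)=\prod_i e_q(x_i)$.
\end{Lemma}

\begin{proof}
By \eqref{Eq:e} the product depends only on $\rho$. Both sides are multiplicative, so we can assume that $\rho=\sigma\oplus\sigma^*$ or $\rho=\sigma$ for an irreducible $\sigma$. Let $K_n=k_n((t))$ denote the unramified extension of $K$ of degree $n$. We have $\sigma=\Ind_{K_n}^K\chi$ for a tame character $\chi$ of $K_n^\times$ whose restriction to the inertia group is some $\chi_x$, where the orbit of $x$ under multiplication by $q$ has exactly $n$ elements. We identify $x$ with $\{x\}$. Then the restriction of $\chi$ to $k_n^\times$ is $\nu^{(q^n-1)x}$ for a faithful character $\nu$ of $k_n^\times$.

Assume that $\rho=\sigma\oplus\sigma^*$. Since $\lfloor q^nx\rfloor=(q^n-1)x$, we get
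\[
w(\rho)=(\det\sigma)(-1)=\chi(-1)=(-1)^{(q^n-1)x}=e_{q^n}(x)=\prod_{j=0}^{n-1}e_q(q^jx),
\]
which is the assertion.

Assume that $\rho=\sigma$. Since $\sigma$ is self-dual, $\chi^{-1}$ is a Galois conjugate of $\chi$. We have $\chi^{-1}\ne\chi$ because $\sigma$ is not orthogonal. Hence $n=2m$, and $\chi$ is trivial on the norms from $K_n$ to $K_m$. If $\chi$ were trivial on $K_m^\times$, then $\Ind_{K_n}^{K_m}\chi$ and thus $\sigma$ would be orthogonal. So $\chi$ is trivial on $k_m^\times$, and $\chi(t)=-1$. Moreover $x\ne 0$ since $n>1$.

Let $\psi_0$ be a non-trivial additive character of $k$. We use the additive character $a\mapsto\psi_0(\mathrm{res}(a\,dt))$ of $K$. For this choice, $w$ is trivial on unramified representations and is therefore invariant under induction from $K_n$. Thus
\[
w(\sigma)=\chi(t)\,q^{-m}\sum_{a\in k_n^\times}\chi(a)^{-1}\psi_0(\Tr_{k_n/k}a).
\]
The sum of $\psi_0\circ\Tr_{k_n/k}$ over a coset $ak_m^\times$ is $q^m-1$ if $\Tr_{k_n/k_m}(a)=0$, and is $-1$ otherwise. The first case occurs for exactly one coset, which is represented by an element $\xi$ with $\xi^{q^m-1}=-1$. Since $\chi$ is non-trivial on $k_n^\times$, it follows that
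\[
w(\sigma)=-\chi(\xi)^{-1}=-(-1)^{(q^m+1)x}.
\]
On the other hand $\{q^mx\}=1-x$, so $\lfloor q^mx\rfloor=(q^m+1)x-1$. Hence
\[
w(\sigma)=e_{q^m}(x)=\prod_{j=0}^{m-1}e_q(q^jx).
\]
This is the assertion because the exponents of $\sigma$ are $\pm q^jx$ for $0\le j<m$.
\end{proof}

\subsection{Extensions of degree prime to $p$}

\begin{Prop}
\label{Pr:tame}
Let $A$ be a $p$-principally polarized abelian variety over $K$ which has split semistable reduction over a Galois extension $L$ of degree prime to $p$. Then $w(A)=(-1)^{\eta(A)}$.
\end{Prop}

The proof requires four lemmas, in which we keep the hypotheses of the proposition and the notation of \S\ref{Se:root}. Since $\cG^{(p)}$ is a semiabelian model of $A^{(p)}_L$, it is the identity component of the N\'eron model of that variety; see \cite[\S7.4]{BLR}. In particular, the first lemma also applies to $A^{(p)}$ and $\cG^{(p)}$.

\begin{Lemma}
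\label{Le:invariants}
We have $\Lie\cA=(\Lie\cG)^G$. Moreover $\cA^0(\cO)$ is a subgroup of $\cG(\cO_L)^G$, and the quotient is killed by $|G|$.
\end{Lemma}

\begin{proof}
The N\'eron property over $\cO_L$ gives a homomorphism $\cA^0_{\cO_L}\to\cG$ and thus the two inclusions. The Weil restriction $\Res_{\cO_L/\cO}\cG$ is smooth with connected fibres, so the trace $\Res_{L/K}A_L\to A$ extends to a homomorphism $\Res_{\cO_L/\cO}\cG\to\cA^0$. On $G$-invariant points and tangent vectors the trace is multiplication by $|G|$, which is a unit of $\cO$.
\end{proof}

\begin{Lemma}
\label{Le:tame-c}
We have $\ord_p(c(A^{(p)})/c(A))=s(A)$.
\end{Lemma}

\begin{proof}
The functor of $G$-invariants is exact on $\ZZ_{(p)}[G]$-modules. By Lemma \ref{Le:invariants} and \eqref{Eq:monodromy}, the $p$-primary part of $A(K)/\cA^0(\cO)$ is therefore the cokernel of
\[
u:Y^G\otimes\ZZ_{(p)}\to\Hom(X,\ZZ)^G\otimes\ZZ_{(p)}.
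\]
This is an injective map of free modules of rank $s(A)$. The variety $A_L^{(p)}$ is the base change of $A_L$ under the Frobenius of $L$, which commutes with $G$ and has ramification index $p$. So the passage from $A$ to $A^{(p)}$ preserves the $G$-modules $X$ and $Y$ and replaces $u$ by $pu$.
\end{proof}

Let $I\subseteq G$ be the inertia group, which is cyclic of some order $e$, and let $k_L$ be the residue field of $L$. We choose a uniformizer $\pi$ of $L$ on which $I$ acts by a faithful character $\theta:I\to k_L^\times$. Since $e$ is prime to $p$, the $\cO_L$-module $\Lie\cG$ has a basis $b_1,\ldots,b_g$ such that $I$ acts on $b_i$ by $\theta^{-a_i}$ with $0\le a_i<e$. The numbers $x_i=a_i/e$ are the jumps of $A$ introduced by Edixhoven \cite{Edixhoven}.

\begin{Lemma}
\label{Le:tame-gamma}
We have $\gamma(A)=\sum_i\lfloor px_i\rfloor$.
\end{Lemma}

\begin{proof}
N\'eron models commute with unramified base change, so we can assume that $G=I$. Then $\pi^e$ is a uniformizer of $K$. By Lemma \ref{Le:invariants} the elements $\pi^{a_i}b_i$ form a basis of $\Lie\cA$, hence the elements $\pi^{pa_i}b_i^{(p)}$ form a basis of $\Lie\cA^{(p)}$. The group $I$ acts on $b_i^{(p)}$ by $\theta^{-pa_i}$. By Lemma \ref{Le:invariants} for $A^{(p)}$, a basis of $\Lie\cA'$ is given by $\pi^{a'_i}b_i^{(p)}$ with $a_i'=pa_i-e\lfloor px_i\rfloor$.
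\end{proof}

\begin{Lemma}
\label{Le:tame-type}
The restriction of $\rho_A$ to the inertia group is $\bigoplus_i(\chi_{x_i}\oplus\chi_{-x_i})$, and the multiset formed by the $2g$ elements $\pm x_i$ of\/ $\ZZ_{(p)}/\ZZ$ is invariant under multiplication by $p$.
\end{Lemma}

\begin{proof}
The group $I$ acts on $\cG_0$ by automorphisms over $k_L$, and the action of the inertia group on the quotients \eqref{Eq:weights} is induced by the action of $I$ on $X$, $B_0$, and $Y$. Let $\tau$ be a generator of $I$. Its characteristic polynomial on $\rho_A$ is a product $P=P_1P_2P_3$ corresponding to \eqref{Eq:weights}, and each factor has integer coefficients. We claim that the roots of $P$ modulo $p$ are the elements $\theta(\tau)^{\pm a_i}$.

The reduction of $P_1$ is the characteristic polynomial of $\tau$ on the Lie algebra $\Hom(X,k_L)$ of the torus of $\cG_0$. We have $P_3=P_1$ by \eqref{Eq:monodromy}, and the roots of this polynomial are invariant under inversion. The polynomial $P_2$ is also the characteristic polynomial of $\tau$ on the Dieudonn\'e module of $B_0$, so its reduction is the characteristic polynomial on $H^1_{\mathrm{dR}}(B_0)$. The polarization of $A$ induces an $I$-invariant polarization of $B_0$ of degree prime to $p$. Hence the two graded pieces of the Hodge filtration of $H^1_{\mathrm{dR}}(B_0)$ are dual representations of $I$, and the roots of $P_2$ modulo $p$ are the eigenvalues of $\tau$ on $\Lie B_0$ together with their inverses. This proves the claim.

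Now $P$ is a product of cyclotomic polynomials $\prod_{d\mid e}\Phi_d^{m_d}$. Since $e$ is prime to $p$, the claim implies that each element of order $d$ in $\ZZ_{(p)}/\ZZ$ occurs exactly $m_d$ times among the $\pm x_i$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:tame}]
By Lemmas \ref{Le:tame-w} and \ref{Le:tame-type} together with \eqref{Eq:e},
\[
w(\rho_A)=\prod_ie_q(x_i)=\prod_{j=0}^{f-1}\prod_ie_p(p^jx_i)=\Bigl(\prod_ie_p(x_i)\Bigr)^f.
\]
This is $(-1)^{f\gamma(A)}$ by Lemma \ref{Le:tame-gamma}. We conclude by \eqref{Eq:w} and Lemma \ref{Le:tame-c}.
\end{proof}

\section{Descent by Frobenius}

Let $E$ be the function field of a smooth projective connected curve $Z$ over a finite field of characteristic $p$, and let $A$ be an abelian variety over $E$ with a $p$-principal polarization $\lambda$. For a place $v$ of $E$ let $A_v$ be the base change of $A$ to the completion $E_v$.

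\subsection{Selmer groups}

The Selmer group of an isogeny $\varphi:A_1\to A_2$ over $E$ is the group $\Sel(\varphi)$ of all elements of $H^1(E,\Ker\varphi)$ which lie in the Kummer image $\cL_v(\varphi)$ at each place $v$. There is an exact sequence
\begin{equation}
\label{Eq:Selmer}
0\to A_2(E)/\varphi A_1(E)\to\Sel(\varphi)\to\Sha(A_1)[\varphi]\to 0.
\end{equation}
We will compute in two ways the parity of
\[
\kappa=\dim\Sel(F)+\dim\Sel(V)-\dim(\Ker V)(E).
\]

\begin{Lemma}
\label{Le:kappa-local}
The groups $\Sel(F)$ and $\Sel(V)$ are finite, and
\[
\kappa\equiv\sum_v\eta(A_v)\pmod 2.
\]
\end{Lemma}

\begin{proof}
We have $F^\vee\circ\lambda^{(p)}=\lambda\circ V$. Since the degree of $\lambda$ is prime to $p$, we can replace $V$ by $F^\vee$ in the definition of $\kappa$.

Let $\cC$ be the Frobenius kernel of the N\'eron model of $A$ over $Z$. The generic fibres of $\cC$ and $\cC^D$ are the kernels of $F$ and $F^\vee$. We write $h^i(-)=\dim H^i(Z,-)$. By \eqref{Eq:AM} the groups $H^i(Z,\cC^D)$ are finite and vanish for $i\ge 3$, and the Riemann-Roch theorem gives
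\begin{equation}
\label{Eq:Euler}
h^0(\cC^D)-h^1(\cC^D)+h^2(\cC^D)=(1-p)\deg\omega_\cC\equiv 0\pmod 2,
\end{equation}
where the degree is taken over $\FF_p$. Here $h^0(\cC^D)=\dim(\Ker F^\vee)(E)$ since $\cC^D$ is finite, and $h^2(\cC^D)=h^1(\cC)$ by the duality theorem of Artin-Milne \cite{AM}, \cite[III.8.2]{Milne}.

The group $H^1(Z,\cC)$ is the subgroup of $H^1(E,\Ker F)$ defined by the local conditions $H^1(\cO_v,\cC)$. The same holds for $\cC^D$ and for open subsets of $Z$; see \cite[\S4]{Ces:Selmer}. By Proposition \ref{Pr:index}~(a) and \S\ref{Se:duality} the local conditions satisfy
\[
H^1(\cO_v,\cC)\subseteq\cL_v(F),
\qquad
\cL_v(F^\vee)\subseteq H^1(\cO_v,\cC^D),
\]
and the two quotients are dual to each other, of dimension $\eta(A_v)$.

Let $U\subset Z$ be a dense affine open subset on which $A$ has good reduction. Poitou-Tate duality, in the form proved in \cite{Ces:PT} for finite flat group schemes of arbitrary order, says that the images of
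\[
H^1(U,\cC)\to\bigoplus_{v\notin U}H^1(E_v,\cC)
\qquad\text{and}\qquad
H^1(U,\cC^D)\to\bigoplus_{v\notin U}H^1(E_v,\cC^D)
\]
are the annihilators of each other. By \eqref{Eq:perp} the same then holds for the subgroups
\begin{align*}
\Sel(F)/H^1(Z,\cC)&\subseteq\bigoplus_{v\notin U}\cL_v(F)/H^1(\cO_v,\cC),\\
H^1(Z,\cC^D)/\Sel(F^\vee)&\subseteq\bigoplus_{v\notin U}H^1(\cO_v,\cC^D)/\cL_v(F^\vee).
\end{align*}
Thus the Selmer groups are finite, and
\[
\dim\Sel(F)-h^1(\cC)+h^1(\cC^D)-\dim\Sel(F^\vee)=\sum_v\eta(A_v).
\]
The lemma follows by adding \eqref{Eq:Euler}.
\end{proof}

Lemma \ref{Le:kappa-local} implies that the $p$-torsion of $\Sha(A)$ and of $\Sha(A^{(p)})$ is finite. Let $r_p(A)$ be the sum of the rank of $A(E)$ and the corank of $\Sha(A)[p^\infty]$, which is the corank of the $p^\infty$-Selmer group. The next lemma is the usual argument of descent by an isogeny; cf.\ \cite{CFKS, TW}.

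\begin{Lemma}
\label{Le:kappa-global}
We have $\kappa\equiv r_p(A)$ modulo $2$.
\end{Lemma}

\begin{proof}
For an isogeny $\varphi$ let $z(\varphi)=|\Coker\varphi(E)|/|\Ker\varphi(E)|$. This is multiplicative in $\varphi$, so $z(F)z(V)=z(p)=p^{\rk A(E)}$. Since $F$ is injective on $A(E)$, the sequence \eqref{Eq:Selmer} gives
\[
p^\kappa=p^{\rk A(E)}\cdot|\Sha(A)[F]|\cdot|\Sha(A^{(p)})[V]|.
\]
Let $D\subseteq\Sha(A)[p^\infty]$ and $D'\subseteq\Sha(A^{(p)})[p^\infty]$ be the maximal divisible subgroups, with finite quotients $Q$ and $Q'$. The maps $F:D\to D'$ and $V:D'\to D$ are surjective because both compositions are equal to $p$. Hence $|\Sha(A)[F]|=|D[F]|\,|Q[F]|$, similarly for $V$, and $|D[F]|\,|D'[V]|=|D[p]|$. So we get
\[
p^\kappa=p^{r_p(A)}\cdot|Q[F]|\cdot|Q'[V]|.
\]
The Cassels-Tate pairing and the polarizations $\lambda$ and $\lambda^{(p)}$ give perfect pairings on $Q$ and on $Q'$; see \cite[III.9.5]{Milne} and \cite{GA}. These pairings are antisymmetric by \cite{PS}, so $|Q|$ and $|Q'|$ are squares since $p$ is odd. The relation $F^\vee\circ\lambda^{(p)}=\lambda\circ V$ implies that $F$ and $V$ are adjoint. Therefore
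\[
|Q'[V]|=|Q'/FQ|=|Q[F]|\cdot|Q'|/|Q|,
\]
and $|Q[F]|\,|Q'[V]|$ is a square.
\end{proof}

\subsection{A product formula}

\begin{Prop}
\label{Pr:product}
For a $p$-principally polarized abelian variety $A$ over $E$ we have
\[
\prod_vw(A_v)\,(-1)^{\eta(A_v)}=1.
\]
\end{Prop}

\begin{proof}
Let $r$ be the order of the $L$-function of $A$ at $1$. The product formula for local constants \cite{Deligne, Laumon} gives $\prod_vw(A_v)=(-1)^r$. The main theorem of \cite{TY} states that for every abelian variety over a global function field and for every prime $\ell$, including the characteristic, $r$ has the same parity as the corank of the $\ell^\infty$-Selmer group. In particular $r\equiv r_p(A)$ modulo $2$. Now use Lemmas \ref{Le:kappa-local} and \ref{Le:kappa-global}.
\end{proof}

\section{The root number formula}

For a $p$-principally polarized abelian variety $A$ over a local field of characteristic $p$ we put $d(A)=w(A)(-1)^{\eta(A)}$. Our aim is to show that $d(A)=1$.

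\subsection{Variation in families}

The part of the following lemma that concerns root numbers is a variant of a result of Kisin \cite{Kisin}; we give a direct argument.

\begin{Lemma}
\label{Le:constant}
Let $\mathbf A$ be an abelian scheme of relative dimension $g$ over a smooth $K$-scheme $S$. Then $w(\mathbf A_y)$ and the parity of $\eta(\mathbf A_y)$ are locally constant functions of $y\in S(K)$.
\end{Lemma}

\begin{proof}
We can assume that $\det\omega_{\mathbf A}$ has a generator $\alpha$. The map $\mathbf A(K)\to S(K)$ is a proper submersion of $K$-analytic manifolds. A fibre is covered by finitely many disjoint compact open charts in which the map is a projection and $|\alpha|$ has constant density, and these charts also cover the nearby fibres. Thus $\Omega(\mathbf A_y,\alpha_y)$ is locally constant. The same applies to $\mathbf A^{(p)}$ and $\alpha^{(p)}$, so the assertion on $\eta$ follows from Proposition \ref{Pr:index}~(b).

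Let $\ell\ne p$ be an odd prime, and let $M_y$ be the semisimplification of the representation $V_\ell(\mathbf A_y)$ of $W_K$. By \eqref{Eq:w} it suffices to show that for a given $x\in S(K)$ we have $M_y\cong M_x$ for all $y$ near $x$. For each $n$ the scheme of isomorphisms between $\mathbf A[\ell^n]$ and $\mathbf A_x[\ell^n]\times S$ is \'etale over $S$ and has a $K$-point over $x$. Hence the Galois modules $\mathbf A_y[\ell^n]$ and $\mathbf A_x[\ell^n]$ are isomorphic for $y$ in some neighbourhood $U_n$ of $x$. For $y\in U_1$ the variety $\mathbf A_y$ has semistable reduction over $L=K(\mathbf A_x[\ell])$ by \cite[Exp.~IX, 4.7]{SGA7}. So $M_y$ is a representation of the group $\Gamma=W_K/I_L$, where $I_L$ is the inertia group of $L$.

The group $\Gamma$ is an extension of $\ZZ$ by a finite group. We normalize the degree so that an arithmetic Frobenius has degree $1$, and we choose a central element $\zeta\in\Gamma$ of degree $m>0$. For $\tau\in\Gamma$ the sequence
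\[
\Tr(\tau\zeta^j\mid M_x)-\Tr(\tau\zeta^j\mid M_y),\qquad j\in\ZZ,
\]
satisfies the linear recurrence given by the characteristic polynomial of $\zeta$ on $M_x\oplus M_y$. It therefore vanishes if $4g$ consecutive terms vanish. So $M_x\cong M_y$ as soon as the traces agree on all elements of degree $i$ with $0\le i<4gm$. The trace of such an element is an integer of absolute value at most $2gq^i$; see \cite[Exp.~IX, \S4]{SGA7}. For $y\in U_n$ the traces are congruent modulo $\ell^n$, so they are equal if $\ell^n>4gq^{4gm}$.
\end{proof}

\subsection{The general case}

\begin{Thm}
\label{Th:root}
For every $p$-principally polarized abelian variety $A$ over $K$ we have $w(A)=(-1)^{\eta(A)}$.
\end{Thm}

\begin{proof}
There are a finitely generated $k(t)$-subalgebra $R\subset K$ and a $p$-principally polarized abelian scheme $\mathbf A$ over $S=\Spec R$ whose fibre at the given $K$-point is $A$. Since $K$ is separable over $k(t)$, after localizing $R$ we can assume that $S$ is \'etale over an affine space of some dimension $m$ over $k(t)$. Then $S(K)\to K^m$ is a local homeomorphism, so the points lying over $k(t)^m$ are dense in $S(K)$. Each of them is defined over a finite extension of $k(t)$ inside $K$. By Lemma \ref{Le:constant} we can thus assume that $A$ and its polarization are defined over a global field $E$ which has a place $v$ with $E_v=K$. We denote the variety over $E$ by $A$ again, and we have to show that $d(A_v)=1$.

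Let $\Sigma$ be the set of places $u\ne v$ where $A$ has bad reduction. For $u\in\Sigma$ we choose a finite Galois extension $L_u$ of $E_u$ over which $A$ has split semistable reduction. Let $K_u\subseteq L_u$ be the fixed field of a Sylow $2$-subgroup of $\Gal(L_u/E_u)$. Its degree $n_u$ over $E_u$ is odd, and $d(A_{K_u})=1$ by Proposition \ref{Pr:tame}. Let $n$ be the product of the numbers $n_u$, which is odd.

There is a separable field extension $E'$ of $E$ of degree $n$ such that
\[
E'\otimes_EE_v\cong K^n
\qquad\text{and}\qquad
E'\otimes_EE_u\cong K_u^{n/n_u}\quad\text{for }u\in\Sigma.
\]
Indeed, each of these \'etale algebras is defined by a monic separable polynomial of degree $n$, and at one further place we choose an irreducible separable polynomial of this degree. By weak approximation and Krasner's lemma, there is a monic polynomial over $E$ that defines the same algebras at all these places, and it is irreducible.

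We apply Proposition \ref{Pr:product} to $A_{E'}$. The places over $\Sigma$ contribute the factor $1$ by the choice of $K_u$. The same holds for the places of good reduction. What remains is $d(A_v)^n=1$, and hence $d(A_v)=1$.
\end{proof}

\begin{Example}
For an elliptic curve, Theorem \ref{Th:root} and Example \ref{Ex:index} compute the root number from Tate's algorithm for $A$ and $A^{(p)}$. Let $K=\FF_3((t))$ and let $A$ be the curve $y^2=x^3+x+t^{-2}$, which has wild reduction. The substitution $x\mapsto x-t^{-2}$ shows that $A^{(3)}$ is isomorphic to $y^2=x^3+x-t^{-2}$. The minimal equations are $y^2=x^3+t^4x\pm t^4$. Both have type $\mathrm{IV}^*$ and a discriminant of order $12$, while $c(A)=3$ and $c(A^{(3)})=1$. Hence $\gamma(A)=2$ and $\eta(A)=1$, so $w(A)=-1$.
\end{Example}

\subsection{Ordinary abelian varieties}

Assume that $A$ is ordinary as an abelian variety over $K$; this is not a condition on the reduction. Then $V$ is \'etale, and the determinant of the Galois action on $(\Ker V)(K^{\mathrm{sep}})\cong\FF_p^g$ corresponds to a character $\chi_V:K^\times\to\FF_p^\times$ under local class field theory. Let
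\[
z=|\Coker V(K)|\,/\,|\Ker V(K)|.
\]
The following extends the formula of \cite{TW} to all dimensions and to $p=3$.

\begin{Cor}
\label{Co:Verschiebung}
If $A$ is ordinary and has a $p$-principal polarization, then
\[
w(A)=(-1)^{\ord_pz}\,\chi_V(-1).
\]
\end{Cor}

\begin{proof}
We choose a basis of $\omega_A$ with exterior product $\alpha$. Let $a\in K^\times$ be the determinant of the map $h$ of \eqref{Eq:AM} in this basis, thus $V^*\alpha=a\,\alpha^{(p)}$. Since $V$ is \'etale, $|a|\,\Omega(A^{(p)},\alpha^{(p)})=z^{-1}\Omega(A,\alpha)$. By Proposition \ref{Pr:index}~(b) it follows that
\[
\eta(A)\equiv\ord_pz+f\ord_Ka\pmod 2.
\]
The polarization identifies $\Ker V$ with $(\Ker F)^D$. By \eqref{Eq:AM} the points of this group are the solutions of $x\otimes 1=h(x)$ in $\omega_A\otimes K^{\mathrm{sep}}$. An $\FF_p$-basis of the solutions is a basis over $K^{\mathrm{sep}}$, and its determinant is a $(p-1)$-st root of $a$. So $\chi_V$ is the Kummer character of $a$, and the formula for the tame symbol gives
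\[
\chi_V(-1)=(-1)^{\ord_K(a)(q-1)/(p-1)}=(-1)^{f\ord_Ka}.
\]
The corollary now follows from Theorem \ref{Th:root}.
\end{proof}

\section{Arithmetic local constants}

Let $A$ and $B$ be $p$-principally polarized abelian varieties over $K$.

\subsection{Congruences of Frobenius kernels}

For a comparison of root numbers it is enough that the Frobenius kernels agree, with no condition on pairings.

\begin{Prop}
\label{Pr:Frobenius-congruence}
Let an isomorphism $\Ker F_A\cong\Ker F_B$ over $K$ be given, so that $\cL(F_A)$ and $\cL(F_B)$ are subgroups of the same group. Then
\[
w(A)/w(B)=(-1)^{[\cL(F_A):\cL(F_B)]}.
\]
\end{Prop}

\begin{proof}
By Proposition \ref{Pr:index}~(a) we have
\[
[\cL(F_A):\cL(F_B)]=\eta(A)+[H^1(\cO,\cC_A):H^1(\cO,\cC_B)]-\eta(B).
\]
The middle term is even by Lemma \ref{Le:models}, and Theorem \ref{Th:root} applies to the other two.
\end{proof}

\subsection{Congruences modulo $p$}

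As in the introduction, $\cL_A$ and $\cL_B$ denote the Kummer images for the multiplication by $p$.

\begin{Thm}
\label{Th:MR}
Let $A[p]\cong B[p]$ be an isomorphism of group schemes over $K$ that respects the Weil pairings. Then $\delta(A,B)=\dim\cL_A/(\cL_A\cap\cL_B)$ is finite, and
\[
(-1)^{\delta(A,B)}=w(A)/w(B).
\]
\end{Thm}

\begin{proof}
Let $M=A[p]=B[p]$ and $H=H^1(K,M)$. Since the Weil pairing on $M$ is perfect and alternating, $H$ is self-dual by a symmetric pairing. The polarization of $A$ induces an isomorphism $A(K)/p\cong A^\vee(K)/p$, so $\cL_A$ is a compact open Lagrangian by \S\ref{Se:duality}~(3). The same holds for $\cL_B$. In particular $\delta(A,B)$ is finite.

Let $C$ be the Frobenius kernel of $M$, which is equal to $\Ker F_A$ and to $\Ker F_B$. The Cartier dual of the inclusion $\Ker F_A\to A[p]$ is the homomorphism $A^\vee[p]\to\Ker F_A^\vee$ induced by $V_A^\vee=F_{A^\vee}$. Its kernel is the Frobenius kernel of $A^\vee$. So $C$ is its own annihilator in $M$, and there is a self-dual exact sequence
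\[
0\to C\to M\to C^D\to 0.
\]
Let $I$ be the image of $j:H^1(K,C)\to H$. The annihilator of $I$ is the kernel of $H\to H^1(K,C^D)$, which is $I$ again. Thus $I$ is Lagrangian, and Lemma \ref{Le:Lagrangian} gives
\[
\delta(A,B)\equiv[\cL_A\cap I:\cL_B\cap I]\pmod 2.
\]
We have $j^{-1}(\cL_A)=\cL(F_A)$ because both groups are the kernel of $H^1(K,C)\to H^1(K,A)$, and similarly $j^{-1}(\cL_B)=\cL(F_B)$. Hence
\[
[\cL_A\cap I:\cL_B\cap I]=[\cL(F_A):\cL(F_B)],
\]
and the theorem follows from Proposition \ref{Pr:Frobenius-congruence}.
\end{proof}

\begin{Example}
The group scheme $A[p]$ alone does not determine the root number. Let $A$ be an elliptic curve with good reduction whose special fibre has a $k$-rational point of order $p$. Then $\cA[p]$ is an extension of $\ZZ/p$ by $\mu_p$. We normalize it by the Weil pairing in the same way as for a Tate curve, and we represent its class by $a\in\cO^\times$. The Tate curve $B$ with parameter $at^p$ satisfies $B[p]\cong A[p]$. Here $\cL_B$ is the image of $H^1(K,\mu_p)$, which is the kernel of $H^1(K,A[p])\to H^1(K,\ZZ/p)$, while $\cL_A=H^1(\cO,\cA[p])$ maps onto $H^1(\cO,\ZZ/p)\cong\FF_p$. So $\delta(A,B)=1$, in accordance with $w(A)=1$ and $w(B)=-1$.
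\end{Example}

\end{document}
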